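\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbf{T}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Stable vortex azimuthons at weak and strong spin coupling in annularly pumped exciton-polariton condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a two-component exciton-polariton condensate sustained by one static, ring-shaped incoherent pump has stable rotating azimuthon states. The proof treats the planar open-dissipative Gross-Pitaevskii equations with a dynamical reservoir and no external trap, for wide beams near threshold. A single beam can support arbitrarily many azimuthons, with any number of density dips. We obtain their angular velocity and an explicit criterion that separates exponential nonlinear stability from instability. Besides the weakly coupled states, there is a second family at a Josephson coupling comparable to the decay rate. It is stabilized by the delayed response of the reservoir, and it can carry different winding numbers in the two circular polarizations.
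\end{abstract}

\maketitle

\section{Introduction}

A ring-shaped nonresonant pump can both feed a polariton condensate and hold it in an annulus, where it sustains persistent currents \cite{Carusotto,LiCurrents}. When the two circular polarizations circulate differently, a linear (Josephson) coupling between them modulates the density along the ring. Li \cite{Li} found in simulations that the modulation can rotate rigidly, with as many dips as the difference of the two winding numbers. These states are polariton counterparts of optical azimuthons \cite{Desyatnikov,Borovkova}.

Later work on related states has relied on simulations and reduced models. Coupled rings were studied in Refs.~\cite{Munoz,Chestnov21}. In Ref.~\cite{Chestnov21}, as in Ref.~\cite{Li}, states with unequal winding numbers give way to a phase-locked state as the coupling grows. Rotating or oscillating states have also been obtained with TE-TM splitting and an external potential \cite{Zezyulin,Yulin23}, and with energy relaxation \cite{Saltykova}. A two-mode model has shown that the reservoir dynamics can decide which state of an annular trap is stable \cite{Chestnov23}. Rigorous results for the reservoir model include Ref.~\cite{Antonelli}, but we know of no proof that it has stable azimuthons, nor of a criterion for their stability.

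In this work we give both, for the full two-dimensional model of Ref.~\cite{Li} with a wide beam near threshold. Stability is proved against all small perturbations of the condensate and the reservoir. The result covers Laguerre-Gaussian (LG) beams, for which any number of dips occurs, and other ring profiles, for which any pair of distinct winding numbers occurs. It also shows that azimuthons are not confined to weak coupling: a slightly elliptical pump supports stable ones when the coupling is of the order of the decay rate. The mechanism behind this second family is asymmetric cross-saturation, which is known from semiconductor lasers \cite{Bogatov}. Two-frequency emission with different patterns in the two polarizations was found in a model of vertical-cavity lasers in Ref.~\cite{Prati}.

\section{The Model}

The circular components $\psi_\sigma$ and the reservoir densities $n_\sigma$, $\sigma=\pm$, obey \cite{Wouters,Li}
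\begin{equation}\label{model}
\begin{aligned}
i\partial_t\psi_\sigma&=\Big[-\tfrac12\nabla^2+u_a|\psi_\sigma|^2+u_b|\psi_{-\sigma}|^2+\kappa n_\sigma-\tfrac{i}{2}\gamma_c\Big]\psi_\sigma+J\psi_{-\sigma},\\
\partial_t n_\sigma&=P_\sigma-(\gamma_R+R|\psi_\sigma|^2)n_\sigma
\end{aligned}
\end{equation}
on the whole plane. Here $\kappa=g_R+iR/2$ combines the reservoir blueshift and the stimulated scattering rate, and $\gamma_c,\gamma_R$ are the decay rates. We assume $g_R,R,\gamma_c,\gamma_R,J>0$ and $u_a>|u_b|$.

Both polarizations are pumped by the same beam of radius $a$,
\[
P_\sigma=\gamma_R w_\sigma\, p(r/a).
\]
The profile $p$ is a smooth, rapidly decreasing radial function on the plane, with $0\le p\le1$ and $p=1$ only on the unit circle. We write $q=1-p$, $q_2=q''(1)$, $q_3=q'''(1)$, and assume $q_2>0$. An LG beam of charge $\beta\ge1$ has $p(y)=y^{2\beta}e^{\beta(1-y^2)}$ and $q_3/q_2=-1$.

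We consider large $a$ and put
\[
h=1/a,\qquad \eps=h^{11/4},\qquad x=(r-a)/\sqrt a .
\]
The excess gain will be of order $\eps$. This is smaller than the curvature $h^2$ of the azimuthal dispersion, which is in turn smaller than the radial level spacing $h$. All estimates refer to $h\to0$ and are uniform in the angular indices.

Besides the $L^2(\mathbb R^2)$ norm we use
\[
\|u\|_*=\|u\|_\infty+h^{3/4}\|u\|_2,
\]
which is of order one for a localized function of $x$ and satisfies $\|uv\|_*\le\|u\|_*\|v\|_*$. Within an angular sector $e^{im\varphi}$ we identify functions with their radial parts. The pairing $(u,v)=2\pi\int u\cdot v\,r\,dr$ involves no complex conjugation.

\section{Vortex States}\label{sec:vortex}

\subsection{Threshold modes}

For a single component, small fields obey $i\partial_t\psi=T\psi$, with
\[
T=-\tfrac12\nabla^2-\tfrac i2\gamma_c+\kappa w\,p(r/a).
\]
Set $F=h^{3/2}(m^2-\frac14)$. On functions $r^{-1/2}v(x)e^{im\varphi}$ the operator $T$ equals $\kappa w-\frac i2\gamma_c+\frac{h^2}{2}(m^2-\frac14)+hH$, where
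\begin{equation}\label{H}
H=-\tfrac12\partial_x^2-\frac{\kappa w}{h}\,q(1+\sqrt h\,x)+\frac{F}{2\sqrt h}\big[(1+\sqrt h\,x)^{-2}-1\big].
\end{equation}
At leading order this is the complex oscillator \cite{Davies}
\[
H_0=-\tfrac12\partial_x^2+\tfrac12\omega^2x^2-Fx,\qquad \omega^2=-\kappa wq_2,\quad \Re\omega>0 .
\]
Note that $\Im\omega<0$ and $\Im\omega^{-2}>0$. The eigenvalues of $H_0$ are $(k+\frac12)\omega-F^2/(2\omega^2)$, $k=0,1,\dots$, and its ground state is $G(x-F/\omega^2)$, where $G(x)=e^{-\omega x^2/2}$.

We call the set of $m$ with $F\le1$ the \emph{branch}. On the branch, expand $H$ in powers of $\sqrt h$. The coefficients are polynomials in $x$ and $F$, and $H_0$ acts triangularly on polynomials times its ground state. Perturbation theory for that state can therefore be carried through order $h^{3/2}$. After a cutoff near $r=a$ it gives functions $f_m$ and numbers $\Lambda_m$ such that
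\begin{equation}\label{Lambda}
\|(T-\Lambda_m)f_m\|_*=O(h^3),\qquad
\Lambda_m=\kappa w-\tfrac i2\gamma_c+\tfrac{h^2}{2}(m^2-\tfrac14)+hZ .
\end{equation}
We normalize $f_m$ so that $\|f_m-G\|_*\to0$ as $h,F\to0$. The ratio $|(f_m,f_m)|/\|f_m\|_2^2$ is bounded below on the branch.

The function $Z$ is a polynomial in $F$ and $\sqrt h$. Its first correction is the bilinear average of $\omega^2(q_3/q_2)x^3/6+3Fx^2/2$ over a Gaussian of mean $F/\omega^2$ and variance $1/(2\omega)$. Thus
\begin{equation}\label{Z}
Z=\frac\omega2-\frac{F^2}{2\omega^2}+\sqrt h\Big[\frac{3+q_3/q_2}{4\omega}F+O(F^3)\Big]+O(h).
\end{equation}
These expansions may be differentiated in $m$. The frequency $\mathcal E(m)=\Re\Lambda_m$ is therefore strictly convex on the branch,
\begin{equation}\label{convex}
\mathcal E''(m)=h^2+O(h^{5/2}),
\end{equation}
and varies there by only $O(h^{1/2})$.

By continuity there is a value $w_{\rm th}=\gamma_c/R+O(h)$ at which the maximum of $\Im\Lambda_m$ over the integers of the branch is zero. From now on $T$, $f_m$ and $\Lambda_m$ refer to $w=w_{\rm th}$. Let $m_*\ge0$ be a maximizer. Equation~\eqref{Z} gives $m_*=O(h^{-1/2})$, and more precisely
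\begin{equation}\label{mstar}
m_*=0\ \ \text{if }\frac{q_3}{q_2}<-3,\qquad
m_*^2\simeq\Big(3+\frac{q_3}{q_2}\Big)\frac{|\omega|^2a}{8\Re\omega}\ \ \text{if }\frac{q_3}{q_2}>-3 .
\end{equation}
LG beams are of the second type. The profile $p=\exp[-(y^{-2}-1)^2-(y^2-1)^4]$ has $q_3/q_2=-9$ and is of the first.

We call $m$ \emph{admissible} if $\big||m|-m_*\big|\le a^{1/10}$. For $m=O(h^{-1/2})$, Eq.~\eqref{Z} gives $\partial_m^2\Im\Lambda_m=O(h^3)$. Hence admissible modes have practically equal gain:
\begin{equation}\label{flat}
\Im\Lambda_m=O(h^{14/5})=o(\eps).
\end{equation}

\subsection{Damping of all other waves}

Equation~\eqref{model} has no diffusion, so we must show that no other wave, however short, competes with the branch. Fix $0<\alpha<\min(|\Im\omega|,\frac12\Im\omega^{-2})$, with $\omega$ taken at its limiting value.

\begin{lemma}\label{lem}
There is no sequence $h\to0$, $m$, $z$, $u$, with $u$ in sector $m$, such that $\Im z\ge-\alpha h$, $\|u\|_2=1$, $\|(T-z)u\|_2=o(h)$, and $(f_m,u)=o(\|f_m\|_2)$ whenever $m$ is on the branch.
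\end{lemma}

\emph{Proof.} Suppose there is one. In the variables of Eq.~\eqref{H} we have $\|v\|_2=1$ and $(H-\zeta)v\to0$, with $\Im\zeta\ge\frac12\Im\omega-\alpha+o(1)$. The imaginary part of $\int\bar v(H-\zeta)v$ gives
\[
\frac{Rw_{\rm th}}{2h}\int q|v|^2=-\Im\zeta+o(1).
\]
So both sides are bounded. Since $q(y)\ge{\rm const}\cdot\min\{(y-1)^2,1\}$, no mass escapes to $|x|=\infty$, and a subsequence of $|v|^2$ converges to a probability measure $\varrho$.

We first show that $K^2=|\Re\zeta|+|F|$ is bounded, by a defect-measure argument \cite{Zworski}. Write the equation as $-\frac12v''+Vv=g$, where $V$ is the last term of Eq.~\eqref{H} minus $\Re\zeta$, and $g$ is bounded in $L^2_{\rm loc}$. If $K\to\infty$, then along a subsequence $V/K^2\to V_0-F_0x$ in $C^1_{\rm loc}$, with $F_0\ge0$ and $|V_0|+F_0=1$. Testing the equation against $\bar v$ times a cutoff shows that $|v'|^2/K^2$ converges locally to the measure
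\[
\tau=-2(V_0-F_0x)\varrho\ge0 .
\]
Next divide the identity
\[
\big(\tfrac12|v'|^2-V|v|^2\big)'=-V'|v|^2-2\Re(\bar v'g)
\]
by $K^2$. In the limit it becomes $\tau'=F_0\varrho$, so $\tau$ is a nondecreasing function. If $\tau\ne0$, then $\varrho\ge{\rm const}/|V_0-F_0x|$ for large $x$, and $\varrho$ has infinite mass. If $\tau=0$, then $F_0\varrho=V_0\varrho=0$, so $\varrho=0$. Both are impossible.

Thus $\zeta$ and $F$ are bounded, and a subsequence of $v$ converges in $L^2$ to a normalized eigenfunction of $H_0$. The bound on $\Im\zeta$ gives $k|\Im\omega|+\frac12F^2\Im\omega^{-2}\le\alpha$, so $k=0$ and $F<1$. Then $m$ is on the branch and $v$ tends to the ground state. This contradicts $(f_m,u)=o(\|f_m\|_2)$. $\square$

\subsection{Polarized modes}

We consider two regimes. In each, real numbers $g_1,g_2$ specify the excess gain of two polarizations $\e_1,\e_2$.

\emph{Weak coupling.} Here $J=\eta\eps$ with a small fixed $\eta>0$, and
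\begin{equation}\label{weak}
w_+=w_{\rm th}+2\eps g_1/R,\qquad w_-=w_{\rm th}+2\eps g_2/R .
\end{equation}
The polarizations are circular, $\e_1=(1,0)$ and $\e_2=(0,1)$. We set $f_{m,b}=f_m\e_b$ and $E_b=2\eps g_Rg_b/R$, for $b=1,2$.

\emph{Strong coupling.} Here $J$ is fixed, $g_1>g_2$, and
\begin{equation}\label{strong}
w_\pm=w_{\rm th}+\frac{\eps(g_1+g_2)}{R}\pm\delta,\qquad
\delta=\Big[\frac{\eps J(g_1-g_2)}{g_RR}\Big]^{1/2}.
\end{equation}
The polarizations are linear, $\e_{1,2}=(1,\pm1)/\sqrt2$, that is, bonding and anti-bonding. With $\theta=\kappa\delta/(2J)$ we set
\begin{equation}\label{fmb}
f_{m,1}=f_m(\e_1+\theta p\,\e_2),\qquad f_{m,2}=f_m(\e_2-\theta p\,\e_1).
\end{equation}
The pump bias shifts the two levels by $\pm\kappa^2\delta^2/(2J)$, whose imaginary part is $\pm\eps(g_1-g_2)/2$. Let $E_{1,2}=\pm J+O(\eps)$ be the resulting real level shifts. In this regime we put $\eta=0$.

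Let $\T$ be the two-component linear operator of Eq.~\eqref{model} at $n_\sigma=w_\sigma p$. It includes the Josephson term only at strong coupling. In both regimes substitution gives
\[
\|(\T-\Lambda_{m,b})f_{m,b}\|_*=O(h^3),\qquad \Lambda_{m,b}=\Lambda_m+E_b+i\eps g_b .
\]
Indeed, $qf_m=O(h)$ and $(T-\Lambda_m)(pf_m)=O(h^2)$, so the new errors are $O(\eps h+\delta h^2+\eps\delta)$.

We have $(f_{m,1},f_{m,2})=0$, and $\T$ is symmetric for the bilinear pairing. Let $\Pi_{m,b}$ be the bilinear projections onto the $f_{m,b}$, and let $\Pi$ be their sum. Then
\[
\T'=\sum\Lambda_{m,b}\Pi_{m,b}+(1-\Pi)\T(1-\Pi)
\]
differs from $\T$ by $O(h^3)=o(\eps)$, in $L^2$ and, in each sector, in the $*$ norm.

Up to an operator of norm $o(h)$, $\T'$ acts on the $\e_b$ component as $T+E_b$. Lemma~\ref{lem} thus bounds $\T'-z$ from below on the range of $1-\Pi$. The resolvent exists for large $\Im z$, so by continuation
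\begin{equation}\label{res}
\|(\T'-z)^{-1}(1-\Pi)\|_{L^2\to L^2}\le C/h,\qquad \Im z\ge-\alpha h .
\end{equation}
For real $z$, the free resolvent $(-\frac12\nabla^2-\frac i2\gamma_c-z)^{-1}$ maps $L^2$ to $L^\infty$ uniformly in $z$, because $\int d^2k\,|k^2/2-z-\frac i2\gamma_c|^{-2}\le4\pi^2/\gamma_c$. The other terms of $\T'$ are bounded. Consequently, in each sector,
\begin{equation}\label{resstar}
\|(\T'-z)^{-1}(1-\Pi)u\|_*\le Ch^{-7/4}\|u\|_*,\qquad z\in\mathbb R .
\end{equation}

\section{Vortex azimuthon states}\label{sec:az}

\subsection{Saturation coefficients and the main result}

Consider a field $\psi=\sqrt\eps\,G(x)(X\e_1+Y\e_2)$. To leading order, a density component oscillating as $e^{-ift}$ changes the reservoir by $-\gamma_c/(\gamma_R-if)$ times itself. Projection on $G$ introduces the factor
\[
\Gamma=\frac{\int G^2|G|^2dx}{\int G^2dx}=\Big(\frac{\omega}{\omega+\Re\omega}\Big)^{1/2},
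\]
which we evaluate at $h=0$. The resonant cubic terms in $\eps^{-1}\partial_tX$ and $\eps^{-1}\partial_tY$ are then
\begin{equation}\label{cubic}
-(c|X|^2+d_1|Y|^2)X,\qquad -(c|Y|^2+d_2|X|^2)Y .
\end{equation}
With $\mathcal C(u,f)=i\Gamma[u-\kappa\gamma_c/(\gamma_R-if)]$, the coefficients are
\begin{equation}\label{coef}
\begin{aligned}
&\text{weak:}&& c=\mathcal C(u_a,0),&& d_1=d_2=i\Gamma u_b,\\
&\text{strong:}&& c=\tfrac12\mathcal C(u_a+u_b,0),&& d_{1,2}=c+\tfrac12\mathcal C(u_a-u_b,\pm2J).
\end{aligned}
\end{equation}
The second line follows from $|\psi_\pm|^2\propto\frac12(|X|^2+|Y|^2\pm X\bar Y\pm\bar XY)$ and $X\bar Y\propto e^{-2iJt}$. In that regime there are also terms $\bar XY^2$ and $\bar YX^2$, which are detuned by $4J$.

Write $c=c_r+ic_i$. Let $\chi=\arg\kappa\in(0,\pi/2)$ and $\phi=(\pi-\chi)/2$. Then $\Gamma^{-2}=1+e^{i\phi}\cos\phi$, which gives $-\chi/4<\arg\Gamma<0$. It follows that $\Re\mathcal C(u,0)>u|\Im\Gamma|$ for $u>0$, so $c_r>0$ in both regimes.

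Choose intensities $I_1,I_2>0$ and set the pump by
\begin{equation}\label{gains}
g_1=c_rI_1+I_2\Re d_1,\qquad g_2=c_rI_2+I_1\Re d_2 .
\end{equation}
We require $g_1,g_2>0$ at weak coupling and $g_1>g_2$ at strong coupling. With $s=(I_1-I_2)/(I_1+I_2)$ and $D=|c|^2-d_1\bar d_2$, define
\begin{equation}\label{Q}
\begin{aligned}
Q_1&=c_r^2-\Re d_1\Re d_2,\\
Q_2&=c_r^2\Re D+s\,c_rc_i\Im D-\tfrac14(1-s^2)(\Im D)^2 .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm}
Fix the material parameters, the profile $p$, one of the two regimes, and $I_1,I_2$ as above, with $Q_1Q_2\ne0$. At weak coupling let $\eta>0$ be sufficiently small. The following holds for all sufficiently large $a$ and all admissible $m_1\ne m_2$.

(a) Equation~\eqref{model} has a rigidly rotating solution $\psi=\sqrt\eps\,U$ with
\begin{equation}\label{U0}
U=G(x)\big[\sqrt{I_1}\,\e_1e^{i\Theta_1}+\sqrt{I_2}\,\e_2e^{i\Theta_2}\big]+O(\eta)+o(1)
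\end{equation}
uniformly, where $\Theta_b=m_b\varphi-\mu_bt$. On the circle $r=a$, the $\e_b$ component has winding number $m_b$, and each of $|\psi_\pm|^2$ has exactly $|m_1-m_2|$ minima. The angular velocity is
\begin{equation}\label{Omega}
\Omega=\frac{2J}{m_1-m_2}+\frac{m_1+m_2}{2a^2}\big[1+O(a^{-1/2})\big]+O(\eps).
\end{equation}

(b) If $Q_1>0$ and $Q_2>0$, every solution whose data $(\psi_\pm,n_\pm)$ are sufficiently close to this state in $H^2(\mathbb R^2)$ exists for all $t>0$ and stays close to it. It converges in $H^2$ to a rotated and phase-shifted copy, at an exponential rate of at least ${\rm const}\cdot\eps$. If $Q_1<0$ or $Q_2<0$, the linearization has an eigenvalue with positive real part.

(c) At strong coupling with $I_1=I_2$, a change of $g_1,g_2$ by $o(1)$ gives a solution for which (a) and (b) hold and, in addition, $\psi_+$ and $\psi_-$ have winding numbers $m_1$ and $m_2$ on $r=a$.
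\end{theorem}

In (a) and (b) neither the pump nor the criterion depends on $m_1,m_2$. When the criterion holds, one beam therefore supports at least ${\rm const}\cdot a^{1/5}$ stable azimuthons. By Eq.~\eqref{mstar}, any prescribed number of dips occurs for a wide enough LG beam, and any prescribed pair $m_1\neq m_2$ occurs for a wide enough beam with $q_3/q_2<-3$.

At weak coupling $c_r>u_a|\Im\Gamma|>|\Re d_{1,2}|$, so $Q_1>0$ always. Since $D$ is real, the criterion reduces to
\begin{equation}\label{weakcrit}
|u_b|<\Big|u_a-\Big(g_R+\frac{iR}{2}\Big)\frac{\gamma_c}{\gamma_R}\Big| .
\end{equation}

\subsection{Existence}

Put $j=m_2-m_1$, $\Delta=\mu_2-\mu_1$ and $\vartheta=\Theta_2-\Theta_1$. We look for
\[
U=e^{i\Theta_1}\sum_{l\in\mathbb Z}U_l(r)e^{il\vartheta},\qquad
n_\sigma=w_\sigma p+\eps\nu_\sigma(r,\vartheta),\qquad
\mu_b=\Re\Lambda_{m_b,b}+\eps\xi_b,
\]
with bounded real $\xi_b$. Such a state rotates with $\Omega=\Delta/j$, and Eq.~\eqref{Lambda} gives Eq.~\eqref{Omega}. We use the algebra norm $\sum_l2^{|l|}\|U_l\|_*$. Equation~\eqref{model} becomes
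\begin{align}
(\gamma_R-\Delta\partial_\vartheta)\nu_\sigma&=-R|U_\sigma|^2(w_\sigma p+\eps\nu_\sigma),\label{nu}\\
(\T'-\mu_1-l\Delta)U_l&=-\eps\mathcal N_l ,\label{Ul}
\end{align}
where $U_l$ lies in the sector $m_1+lj$, and $\mathcal N_l$ are the harmonics of
\[
\mathcal N_\sigma=(u_a|U_\sigma|^2+u_b|U_{-\sigma}|^2+\kappa\nu_\sigma)U_\sigma+\eta U_{-\sigma}+\eps^{-1}[(\T-\T')U]_\sigma .
\]
A Neumann series solves Eq.~\eqref{nu}. This makes $\mathcal N$ a bounded Lipschitz function of $U$ on bounded sets, uniformly in $h$.

We call $A_1f_{m_1,1}$ in $U_0$ and $A_2f_{m_2,2}$ in $U_1$ resonant, and take $A_1,A_2>0$ by symmetry. At weak coupling we also include $B_1f_{m_2,1}$ in $U_1$ and $B_2f_{m_1,2}$ in $U_0$. For any other branch component, the real part of the factor on the left of Eq.~\eqref{Ul} is
\[
\big\{\mathcal E(m_1+lj)-\mathcal E(m_1)-l[\mathcal E(m_2)-\mathcal E(m_1)]\big\}
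+\big\{E_b-E_1-l(E_2-E_1)\big\}+O\big(\eps(1+|l|)\big).
\]
By Eq.~\eqref{convex}, the first brace is at least $h^2j^2l(l-1)/4$ and at most $O(h^{1/2})$. At weak coupling it dominates for $l\ne0,1$. At strong coupling the second brace dominates, since it is close to $2Jl$ for $b=1$ and to $2J(l-1)$ for $b=2$.

Together with Eq.~\eqref{resstar}, this shows that the inverse on the nonresonant components has norm $O(h^{-2})$. Since $\eps h^{-2}\to0$, the contraction principle determines these components, and they are $O(h^{3/4})$. They depend continuously on the resonant amplitudes and on $\xi_b$ and $g_b$, by dominated convergence in $l$.

The remaining equations form a continuous finite system. As $h\to0$ it converges locally uniformly to the corresponding harmonics of Eq.~\eqref{cubic}, with the linear terms added. For $\eta=0$ and $B_b=0$ the limit reads
\begin{equation}\label{alg}
g_1+i\xi_1=cA_1^2+d_1A_2^2,\qquad g_2+i\xi_2=cA_2^2+d_2A_1^2 .
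\end{equation}
By Eq.~\eqref{gains} it has a solution with $A_b^2=I_b$, which is nondegenerate because $Q_1\neq0$.

At weak coupling, Eq.~\eqref{alg} acquires terms $O(|B|^2+\eta|B|)$. The linear part of the equations for $B_b$ is
\begin{equation}\label{M}
(i\varpi+\mathsf M)\binom{B_1}{\bar B_2}=i\eta\binom{-A_2}{A_1},\qquad
\mathsf M=\begin{pmatrix}cI_1&d_1\sqrt{I_1I_2}\\ \bar d_2\sqrt{I_1I_2}&\bar cI_2\end{pmatrix},
\end{equation}
with $\varpi=\xi_1-\xi_2+(E_1-E_2)/\eps$ real. Expressing the trace and determinant of $\mathsf M$ through its eigenvalues $z_1,z_2$ gives, in either regime,
\begin{equation}\label{RH}
\Re z_1\,\Re z_2\,|z_1+\bar z_2|^2=I_1I_2(I_1+I_2)^2Q_2,\qquad \Re(z_1+z_2)>0 .
\end{equation}
So $i\varpi+\mathsf M$ is invertible, and the limit system has a nondegenerate zero for small $\eta$. By Cramer's rule,
\[
B_1=-i\eta A_2\frac{i\varpi+\bar cI_2+d_1I_1}{\det(i\varpi+\mathsf M)}+O(\eta^2),\qquad
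\bar B_2=i\eta A_1\frac{i\varpi+cI_1+\bar d_2I_2}{\det(i\varpi+\mathsf M)}+O(\eta^2).
\]
The numerators have real parts $g_2>0$ and $g_1>0$, so $B_1B_2\ne0$.

By Brouwer degree, a nondegenerate zero persists under uniformly small continuous perturbations. This gives an exact solution satisfying Eq.~\eqref{U0}, and with it the winding numbers.

On $r=a$, each $|U_\pm|^2$ converges in $C^2$, as a function of $\vartheta$, to a constant plus a sinusoid. The amplitude of the sinusoid is $2A_b|B_b|$ at weak coupling and $\sqrt{I_1I_2}$ at strong coupling, so it is nonzero. There is thus one minimum per period of $\vartheta$, and $|j|$ minima around the ring. This proves (a).

The solution is smooth. Equation~\eqref{Ul} and the weights $2^{|l|}$ make $\psi$ an $H^2$-valued smooth function of a shift in $\vartheta$. The formula
\[
n_\sigma(t)=P_\sigma\int_0^\infty\exp\Big[-\gamma_Rt'-R\int_{t-t'}^t|\psi_\sigma|^2\Big]dt'
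\]
shows that $n_\sigma\ge0$ and that it is as regular as $\psi$. Elliptic bootstrapping then gives the same in every $H^k$. The rotated and phase-shifted copies of the solution form a smooth two-dimensional torus.

\section{Dynamical stability}

\subsection{Reduction to resonant waves}

Pass to the frame rotating with $\Omega$ and remove the phase $e^{-i\mu t}$, where $\mu=\mu_1-\Omega m_1$. The azimuthon is now stationary. Perturbations $v$ of $U$ and $\nu'$ of $\nu$ obey
\begin{align*}
\partial_tv_\sigma&=-i[(\T+i\Omega\partial_\varphi-\mu)v]_\sigma-i\eps\big[(u_a|U_\sigma|^2+u_b|U_{-\sigma}|^2+\kappa\nu_\sigma)v_\sigma\\
&\qquad\qquad+(u_a\rho_\sigma+u_b\rho_{-\sigma}+\kappa\nu'_\sigma)U_\sigma+\eta v_{-\sigma}\big],\\
\partial_t\nu'_\sigma&=(\Omega\partial_\varphi-\gamma_R-\eps R|U_\sigma|^2)\nu'_\sigma-Rn_\sigma\rho_\sigma,
\end{align*}
where $\rho_\sigma=\bar U_\sigma v_\sigma+U_\sigma\bar v_\sigma$. Denote the generator by $\mathcal L$, treating $\bar v$ as independent. On $L^2$ it is a bounded perturbation of a skew-adjoint operator.

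Let $\lambda$ be the spectral parameter, with $\Re\lambda\ge-\alpha_1\eps$ for a small constant $\alpha_1$ chosen below. The reservoir equation has a uniformly bounded resolvent there. Eliminating $\nu'$ leaves the operator
\[
\lambda-\mathcal A-\eps\mathcal B(\lambda)
\]
on $(v,\bar v)$. Here $\mathcal A$ consists of $-i(\T'+i\Omega\partial_\varphi-\mu)$ and its complex conjugate, and $\mathcal B$ is analytic and uniformly bounded. Up to $O(\eta)+o(1)$ in norm, $\mathcal B$ equals the operator $\mathcal B_0$ built from the leading term of Eq.~\eqref{U0}, with $\eta=0$, $Rn_\sigma=\gamma_c$, and the reservoir resolvent $(\lambda+\gamma_R-\Omega\partial_\varphi)^{-1}$.

The branch modes $(m,b)$ and their conjugates $\overline{(m,b)}$ are eigenvectors of $\mathcal A$. Call one of them \emph{resonant with $\lambda$} if its eigenvalue lies within $h^{5/2}$ of $\lambda$. On the other branch modes, and off the branch by Eq.~\eqref{res}, $(\lambda-\mathcal A)^{-1}$ is $O(h^{-5/2})$. Eliminating all of these changes the matrix on the resonant modes by $O(\eps^2h^{-5/2})=o(\eps)$.

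A resonant mode has $\Im\Lambda_m=O(h^{5/2})$. By Eq.~\eqref{Z} it has $F=o(1)$, so its profile tends to $G$. An entry of $\mathcal B_0$ mixes two perturbation waves with two background waves and conserves angular momentum. Each row and column therefore has a bounded number of entries, and entrywise errors $o(1)$ are $o(1)$ in norm.

In an entry between resonant modes, the reservoir resolvent is evaluated at the beat frequency of one perturbation wave and one background wave. Since $\mathcal E$ varies by only $O(h^{1/2})$, that frequency tends to $0$ or $\pm2J$, exactly as in Eq.~\eqref{coef}. The terms $\bar XY^2$ and $\bar YX^2$ connect modes that are $4J+o(1)$ apart, so they drop out. What remains is the linearization of Eq.~\eqref{cubic}.

\subsection{The spectrum}

For each integer $k$, this linearization couples only the four modes
\[
(m_1+k,1),\quad\overline{(m_1-k,1)},\quad(m_2+k,2),\quad\overline{(m_2-k,2)} .
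\]
Up to $O(\eps)$, the imaginary parts of their eigenvalues are $\Omega k$ minus the increments of $\mathcal E$ over the oriented intervals
\[
[m_1,m_1+k],\quad[m_1-k,m_1],\quad[m_2,m_2+k],\quad[m_2-k,m_2].
\]
By Eq.~\eqref{convex}, increments over two such intervals displaced by an integer $k'$ differ by at least $h^2|kk'|/2$. Since $h^2\gg h^{5/2}$, two of the four modes can both be resonant only if $k=0$ or if their intervals coincide. For $k\neq0$, coincidence occurs for the first and fourth modes at $k=j$, for the second and third at $k=-j$, and in no other case.

If one member of these three exceptional groups is resonant, we retain the whole group. By Eqs.~\eqref{flat} and \eqref{alg}, the reduced matrix is then, up to $\eps[O(\eta)+o(1)]$, a direct sum of blocks of three kinds. Below, $\varpi'$ denotes a real number that depends on the block.

(i) Single modes give $\lambda+i\varpi'-\Im\Lambda_m+\eps cI_b$, or the same with $\bar c$. The real part is at least $\Re\lambda+\eps c_rI_b$, because $\Im\Lambda_m\le0$.

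(ii) The pairs at $k=\pm j$ give $\lambda+i\varpi'+\eps\mathsf M$, or the same with $\bar{\mathsf M}$. These perturbations exchange the winding numbers of the two polarizations. By Eq.~\eqref{RH}, both eigenvalues of $\mathsf M$ have positive real part if $Q_2>0$, and one has negative real part if $Q_2<0$.

(iii) The group $k=0$ gives $\lambda+\eps\mathsf K$. In amplitude and phase variables $\mathsf K$ is block triangular, with diagonal blocks
\[
2\begin{pmatrix}c_rI_1&\sqrt{I_1I_2}\Re d_1\\ \sqrt{I_1I_2}\Re d_2&c_rI_2\end{pmatrix}\quad\text{and}\quad0 .
\]
The first has positive trace and determinant $4I_1I_2Q_1$. Thus $Q_1>0$ is Lamb's condition for the coexistence of two modes \cite{Lamb}.

Suppose $Q_1,Q_2>0$. Choose $\alpha_1$ so that $2\alpha_1$ is smaller than both $c_rI_b$ and than the real parts of all nonzero eigenvalues of $\mathsf M$ and $\mathsf K$. For $\Re\lambda\ge-\alpha_1\eps$ and $|\lambda|\ge\alpha_1\eps/2$, every block has an inverse of norm $O(1/\eps)$. For small $\eta$ and $h$ a Neumann series absorbs the errors, so the resolvent of $\mathcal L$ is uniformly bounded in this region.

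In the disc $|\lambda|\le\alpha_1\eps$, use the resonant set of $\lambda=0$ and eliminate all blocks but (iii). By Rouch\'e's theorem, the determinant of the resulting analytic $4\times4$ matrix has exactly two zeros there. Phase and rotation invariance supply two independent null vectors of $\mathcal L$. Hence the only spectrum in $\Re\lambda\ge-\alpha_1\eps$ is a semisimple double eigenvalue at zero.

If instead $Q_1<0$ or $Q_2<0$, a block of kind (iii) or (ii) is singular at a point with $\Re\lambda$ positive and of order $\eps$. Take a disc about this point, of radius a small multiple of $\eps$, whose boundary avoids the singular points of all blocks. Eliminate the blocks (i) and apply Rouch\'e's theorem to the rest. This gives an unstable eigenvalue of $\mathcal L$.

\subsection{Nonlinear stability}

Let $Q_1,Q_2>0$ and fix $a$; constants may now depend on it. Let $\Pi_0$ be the spectral projection of $\mathcal L$ at zero. The Gearhart-Pr\"uss theorem \cite{Pruss} states that a strongly continuous semigroup on a Hilbert space decays exponentially if its generator has a uniformly bounded resolvent in the right half-plane. Applied to $\mathcal L+\alpha_1\eps$ on the range of $1-\Pi_0$, it gives
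\[
\|e^{t\mathcal L}(1-\Pi_0)\|_{L^2\to L^2}\le Ce^{-\alpha_1\eps t}.
\]
In particular $e^{t\mathcal L}$ is bounded on $L^2$.

The unbounded part of $\mathcal L$ commutes with $(1-\nabla^2)^{k/2}$. The rest consists of smooth multipliers, whose commutators with this operator have order $k-1$. Duhamel's formula and induction give $\|e^{t\mathcal L}\|_{H^k\to H^k}\le C(1+t)^k$. The projection $\Pi_0$ is bounded on $H^4$ because the null vectors are smooth. Interpolating between $L^2$ and $H^4$, we find a time $t_0$ with
\[
\|e^{t_0\mathcal L}(1-\Pi_0)\|_{H^2\to H^2}\le\tfrac12e^{-\alpha_1\eps t_0/4}.
\]

Since $H^2(\mathbb R^2)$ is an algebra, the time-$t_0$ map of Eq.~\eqref{model} in the rotating frame is smooth near the torus of azimuthons. It fixes the torus pointwise and commutes with rotations and phase shifts, which are isometries. A displacement $W$ from the nearest point of the torus is mapped to
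\[
\Pi_0W+e^{t_0\mathcal L}(1-\Pi_0)W+O(\|W\|^2).
\]
The first term is tangent to the torus. For small $W$, the distance to the torus therefore shrinks by at least the factor $e^{-\alpha_1\eps t_0/4}$, while the nearest point moves by $O(\|W\|)$. Iterating and summing the geometric series proves (b).

\section{Spin patterns at strong coupling}

At strong coupling the integers $m_1,m_2$ belong to the linear polarizations. We now prove (c), which transfers them to the circular ones.

Let $I_1=I_2=I$. In Sec.~\ref{sec:az}, prescribe $A_b=\sqrt I/|f_{m_b}(a)|$ and solve for $g_b$ and $\xi_b$ instead. Equation~\eqref{alg} is nondegenerate in these unknowns, so the same argument gives a solution. The proofs of (a) and (b) apply to it unchanged.

We need a sharper bound on the nonresonant part at $r=a$. Its branch components are $O(\eps)$, because their denominators are of order $J$ or larger. By Eq.~\eqref{res}, the off-branch part of $U_l$ has $L^2$ norm at most $C\eps h^{-7/4}\|\mathcal N_l\|_*$.

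On $a-1<r<a+1$ this part solves a second-order ordinary differential equation whose first-order coefficient is bounded and whose potential is $O(1+l^2)$. The area element $r\,dr$ gains a factor $h^{1/2}$. The one-dimensional Sobolev inequality then bounds its value at $r=a$ by $C(1+l^2)\eps h^{-5/4}\|\mathcal N_l\|_*$. Summing over $l$ gives $O(h^{3/2})$, which is $o(\delta)$ because $\delta$ is of order $h^{11/8}$.

By Eq.~\eqref{fmb}, on $r=a$ and up to constant phases in $\Theta_b$,
\[
U_\pm=\sqrt{I/2}\,\big[(1\pm\theta)e^{i\Theta_1}\pm(1\mp\theta)e^{i\Theta_2}\big]+o(\delta).
\]
Now $|1+\theta|-|1-\theta|=g_R\delta/J+O(\delta^2)$. The first wave therefore exceeds all other terms of $U_+$, and the second exceeds all other terms of $U_-$. This proves (c).

The criterion can be met with the dimensionless parameters of Ref.~\cite{Li}: $u_a=7.7\times10^{-3}$, $u_b=-0.1u_a$, $g_R=1.5\times10^{-2}$, $R=8.4\times10^{-3}$, $\gamma_R=1.5$ and $\gamma_c=1$. The weak-coupling condition \eqref{weakcrit} reads $7.7\times10^{-4}<3.6\times10^{-3}$ and holds.

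At strong coupling, $\arg\Gamma\approx-0.066$, and Eq.~\eqref{coef} gives $Q_1>0$ for $0.38\lesssim J\lesssim3.8$. At $J=0.6$, in units of $|\Gamma|R\gamma_c/(4\gamma_R)$,
\[
c\approx0.93-1.16i,\qquad d_1\approx3.36+0.02i,\qquad d_2\approx-0.18-0.73i .
\]
Then $g_1>g_2$ for all intensities, $Q_1\approx1.46$, and $Q_2\approx0.93+2.62s+1.49s^2$. The azimuthons are stable for $s\gtrsim-0.5$. This includes the states of part (c), whose dips have nearly full contrast. At $J=0.5$ the corresponding range is $s\gtrsim0.26$.

The finite response time of the reservoir is essential here. If $\mathcal C(u_a-u_b,\pm2J)$ is replaced by its adiabatic value $\mathcal C(u_a-u_b,0)$, then $\Re d_{1,2}>c_r$ and $Q_1<0$ for all material parameters. In the example, the delayed response makes $\Re d_2$ small, which favors the anti-bonding mode. The pump bias gives the bonding mode more linear gain, and the balance of the two effects lets both survive.

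\section{Conclusions}

We have proved that the planar spinor polariton model with one static annular pump has rotating azimuthons with any number of density dips, and with any pair of distinct winding numbers for suitable beam profiles. Equation~\eqref{Omega} gives their angular velocity. Away from the borderline $Q_1Q_2=0$, they are nonlinearly stable when $Q_1$ and $Q_2$ are both positive, and linearly unstable otherwise. Stable states exist both at weak coupling and at a coupling comparable to the decay rate.

The theorem concerns wide beams close to threshold, and it gives no numerical value for the required radius or for the size of the basins of attraction. It does not cover the strongly pumped states simulated in Ref.~\cite{Li}, the crossover between the two coupling regimes, or the striped and noise-driven dynamics reported there.

\end{document}
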